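\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\DeclareMathOperator{\disc}{disc}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\sd}{\mathbin{\triangle}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title[Local Zeta Functions of Quadratic Polynomials]{The Igusa Local Zeta Function of a Quadratic Polynomial over Any Local Field and for Any Character}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An explicit formula is given for the Igusa local zeta function of an arbitrary quadratic polynomial $f$ over an arbitrary nonarchimedean local field, twisted by an arbitrary character $\chi$. Cowan, Katz, and White treated the trivial character, over $p$-adic fields with $p$ odd and, for a restricted class of polynomials, over unramified $2$-adic fields. The present formula includes ramified $2$-adic fields and fields of characteristic $2$, and it requires no normal form. Each coefficient is obtained from principal subforms of the homogenization of $f$, selected by minimizing the valuation of a discriminant minus a conductor. When $\chi^2\ne1$, the zeta function is either zero or a monomial whose coefficient is an explicit product of Gauss sums. The reduced denominator is determined in every case.
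\end{abstract}

\maketitle

\section{Introduction}

This paper calculates the Igusa local zeta function of every quadratic polynomial, for every nonarchimedean local field and every character. We fix such a field $K$, of any characteristic, with valuation ring $R$, unit group $R^*$, uniformizer $\pi$, valuation $v$, and residue field $\F_q$ of characteristic $p$. We put $|a|=q^{-v(a)}$ and give $R$ Haar measure $1$. A \emph{character} is a continuous homomorphism $\chi\colon R^*\to\C^*$, extended multiplicatively to $K$ by $\chi(\pi)=1$ and $\chi(0)=0$.

For $f\in R[x_1,\ldots,x_n]$, the \emph{Igusa local zeta function} is
\[
Z_f(t,\chi)=\int_{R^n}\chi(f(x))\,t^{v(f(x))}\,dx,\qquad t=q^{-s},\quad \operatorname{Re}(s)>0.
\]
See \cite{Igusa-2000} for the general theory. We write $Z_f(t)$ when $\chi=1$. If $N_k(f)$ is the number of zeroes of $f$ in $(R/\pi^kR)^n$, then
\begin{equation}\label{poincare}
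\sum_{k\ge0}\frac{N_k(f)}{q^{nk}}t^k=\frac{1-tZ_f(t)}{1-t}.
\end{equation}
For $\chi\neq1$ the coefficients of $Z_f(t,\chi)$ are multiplicative character sums, and all the characters together determine the distribution of the values of $f$.

Igusa \cite{Igusa-1994} calculated $Z_f(t)$ for odd $p$ when $f$ is the sum of a quadratic form and a linear form in separate variables. Cowan, Katz, and White \cite[Theorems 2.1, 2.3, 2.5]{CKW} extended this to all quadratic polynomials over $p$-adic fields with $p$ odd, treated Igusa's class of polynomials over unramified $2$-adic fields, and found the exact poles for quadratic forms when $p$ is odd. The closely related local densities were computed by T.~Yang \cite{Yang} for forms over $\Q_p$, and by He and Z.~Yang \cite{HeYang} for polynomials over nondyadic and unramified dyadic fields. For general dyadic fields there are Hanke's reduction algorithm \cite{Hanke} and Boavida's counts for certain anisotropic forms \cite{Boavida}. The recent formula of Cho, Lee, and Lee \cite{CLL} holds over all $2$-adic fields, but it concerns a different quantity, the density of the isometries of a lattice. For nontrivial characters, Rallis and Schiffmann \cite{RS} studied the zeta distributions of nondegenerate forms, and Pigno, Pinner, and Sheppard \cite{PP,PPS} evaluated the one-variable sums $\sum_x\chi_1(x)\chi_2(Ax^k+B)$ modulo powers of a rational prime.

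We remove all three restrictions in \cite{CKW}: on the field, on the polynomial, and on the character. Theorem \ref{quadratic} gives $Z_f(t,\chi)$ when $\chi^2=1$, Theorem \ref{higher} gives it when $\chi^2\ne1$, and Theorem \ref{poles} gives the poles with their orders.

The idea is as follows. The usual approach splits $f$ into blocks and computes a Gauss integral or generating function for each block, which leads to many cases when $p=2$. We instead attach a weight to each subset of the variables of the homogenization of $f$. A partial Fourier transform replaces the pair $(f,\chi)$ by another such pair. It multiplies the integral of interest by a known constant, and it permutes the weights up to a common shift. We can therefore move a set of least weight to a set with at most one element. There, minimality amounts to inequalities on the coefficients, and these force the integrand to be constant or to have mean zero.

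The tools are classical: the Weil index \cite{Weil}, Tucker's principal pivot transform (see \cite{Tsatsomeros}), the conductor formula for induced representations \cite{Serre}, and the formula for M\"obius transformations of a ball (see \cite{Ahlfors}). Our weight is a twisted version of an invariant of Ikeda and Katsurada \cite{IK}.

Section \ref{results} states the results. Section \ref{theory} develops the method, and Section \ref{proofs} applies it to prove the theorems. One auxiliary integral is evaluated in Section \ref{oddrank}, and degenerate forms are handled in the Appendix.

\section{Results: Twisted Local Zeta Functions for Quadratic Polynomials}\label{results}

\subsection{General Remarks on Characters and Quadratic Forms}

Let $\nu(\chi)$ be the conductor exponent of $\chi$, so that $\nu(1)=0$, and let $m(\chi)=\max\{1,\nu(\chi)\}$. Thus $m(\chi)$ is the least $m\geq 1$ such that $\chi$ is trivial on $1+\pi^mR$, and $m(\chi^2)\le m(\chi)$. Fix an additive character $\psi$ of $K$ that is trivial on $R$ but not on $\pi^{-1}R$, and put
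\[
g_\chi(c)=\int_{R^*}\chi^{-1}(y)\psi(yc)\,dy\qquad(c\in K).
\]
For $\chi\ne1$, the Gauss sum $G(\chi)=g_\chi(\pi^{-\nu(\chi)})$ has absolute value $q^{-\nu(\chi)/2}$. We set $G(1)=1$. We shall use the standard evaluations
\begin{equation}\label{gauss}
g_1(c)=\begin{cases}1-1/q&\text{if }v(c)\ge0,\\-1/q&\text{if }v(c)=-1,\\0&\text{if }v(c)<-1,\end{cases}
\qquad
g_\chi(c)=\begin{cases}G(\chi)\chi(c)&\text{if }v(c)=-\nu(\chi),\\0&\text{otherwise,}\end{cases}
\end{equation}
where $\chi\ne1$ in the second formula.

A \emph{quadratic form} is any homogeneous polynomial of degree $2$ over $K$, possibly zero, and $\oplus$ denotes a sum in disjoint variables. If $P$ has $r$ variables and $B$ is its matrix of second partial derivatives, then
\[
\disc P=\begin{cases}(-1)^{r/2}\det B&\text{if $r$ is even,}\\(-1)^{(r-1)/2}\,\tfrac12\det B&\text{if $r$ is odd.}\end{cases}
\]
Both expressions are polynomials over $\Z$ in the coefficients of $P$, so they make sense in characteristic $2$. For example, $\disc(ax^2)=a$ and $\disc(ax^2+bxy+cy^2)=b^2-4ac$. If $r$ is even, then $\disc(P\oplus P')=\disc P\disc P'$. We call $P$ \emph{nondegenerate} if $\disc P\ne0$. Such a form has the following invariants.
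\begin{itemize}
\item If $r$ is odd, we put $\epsilon(P)=1$ if $P$ splits off $(r-1)/2$ hyperbolic planes $xy$ over $K$, and $\epsilon(P)=-1$ otherwise.
\item If $r$ is even, then $P$ is equivalent over $K$ to $\bigoplus_i c_iN_{E_i}$, where $c_i\in K^*$ and $N_{E_i}$ is the norm form of a separable quadratic $K$-algebra $E_i$. Let $\omega_i\colon K^*\to\{\pm1\}$ be the homomorphism with kernel $N_{E_i}(E_i^*)$, and let $\eta_i$ be its restriction to $R^*$. We put $\omega_P=\prod_i\omega_i$, $\eta_P=\prod_i\eta_i$, and
\[
\gamma(P)=\prod_i\omega_i\big(c_i\pi^{\nu(\eta_i)}\big)\,q^{\nu(\eta_i)/2}\,G(\eta_i).
\]
\end{itemize}
For the form in no variables, $\disc$, $\omega$, $\eta$, and $\gamma$ are all $1$. The number $\gamma(P)$ is the \emph{Weil index}: by \cite[\S\S14, 25--28]{Weil} and \cite[Lemma 1.2]{JL},
\begin{equation}\label{weil}
\int_\Lambda\psi(yP(x))\,dx=\omega_P(y)\,\gamma(P)\,|\disc(yP)|^{-1/2}
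\end{equation}
for each $y\in K^*$ and all sufficiently large lattices $\Lambda\subset K^r$. In particular, $\omega_P$ and $\gamma(P)$ do not depend on the decomposition.

The invariant that governs our formulas is
\[
\delta_\chi(P)=\begin{cases}v(\disc P)-m(\chi\eta_P)&\text{if $r$ is even,}\\v(\disc P)-m(\chi^2)&\text{if $r$ is odd.}\end{cases}
\]
In characteristic $0$, the number $\delta_1(P)+1$ is the invariant $\Delta$ of \cite[Definition 0.3]{IK}. For degenerate forms we define $\delta_\chi$ by the following lemma, which is proved in the Appendix.

\begin{lemma}\label{continuity}
The function $\delta_\chi$ extends to a continuous function from the space of all forms in $r$ variables to $\Z\cup\{\infty\}$. Its value at a degenerate form $P$ is $\infty$, except possibly in the following case. If $K=\F_q((\pi))$ has characteristic $2$, $r$ is even, and a substitution of determinant $1$ carries $P$ to $P'\oplus ax^2\oplus cy^2$ with $P'$ nondegenerate, then $\delta_\chi(P)=v(\disc P')+v\big(d(ac)/d\pi\big)$.
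\end{lemma}

For a set $S$ of indices of variables of $P$, the \emph{principal subform} $P_S$ is the form in $\#S$ variables obtained by setting the other variables to zero. The empty set is allowed. We call $P$ \emph{generic} if every $P_S$ is nondegenerate. Generic forms are dense.

A \emph{quadratic polynomial} is any polynomial $f(x_1,\ldots,x_n)$ of degree at most $2$. Its \emph{homogenization} is the quadratic form $F(x_0,x)=x_0^2f(x/x_0)$.

\subsection{Characters of Order at Most Two}

When $\chi^2=1$, we define $\Gamma_\chi(P)$ for a form $P$ in $r$ variables as follows.
\begin{itemize}
\item If $P$ is nondegenerate, $r$ is even, and $\eta_P=\chi$, then
\[
\Gamma_\chi(P)=\gamma(P)\,|\disc P|^{-1/2}.
\]
\item If $P$ is nondegenerate, $r$ is odd, and $v(\disc P)\equiv\nu(\chi)\pmod 2$, then
\[
\Gamma_\chi(P)=\epsilon(P)\,\chi(\disc P)\,q^{\nu(\chi)/2}\,G(\chi)\,|\disc P|^{-1/2}.
\]
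\item In all other cases $\Gamma_\chi(P)=0$.
\end{itemize}

\begin{theorem}\label{quadratic}
Suppose that $\chi^2=1$. For a quadratic form $P$ and $k\in\Z$, choose $S$ to minimize $\delta_\chi(P_S)-k\,\#S$, and put
\[
\theta_k(P)=\Gamma_\chi(\pi^{-k}P_S).
\]
This number is independent of the choice of $S$. Let $f\in R[x_1,\ldots,x_n]$ be a quadratic polynomial with homogenization $F$, let $F'(x_0,x)=F(\pi x_0,x)$, and put $\tau_k=\theta_k(F)-\theta_k(F')/q$.
\begin{itemize}
\item If $\chi=1$, then $N_k(f)=q^{k(n-1)}\big(1+\sum_{j=1}^kq^j\tau_j\big)$ for all $k\geq0$, and
\[
Z_f(t)=\frac{1-1/q-(1-t)\sum_{k\ge1}\tau_kt^{k-1}}{1-t/q}.
\]
\item If $\chi\ne1$, then
\[
Z_f(t,\chi)=\frac1{G(\chi)}\sum_{j\ge0}\tau_{j+\nu(\chi)}\,t^j.
\]
\end{itemize}
If $f$ is a quadratic form, then $\tau_k=(1-1/q)\theta_k(f)$.
\end{theorem}
Theorem \ref{quadratic} is proved in Section \ref{proofquadratic}.

\begin{remark}
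The series above are finite expressions. Let $r$ be the largest size of a set $S$ with $\delta_\chi(P_S)$ finite, and let $k_0$ be at least the largest difference between two finite values $\delta_\chi(P_S)$. Then a single set of size $r$ is minimizing for all $k\ge k_0$, and so
\[
\sum_{k\ge k_0}\theta_k(P)t^k=\frac{\theta_{k_0}(P)\,t^{k_0}+\theta_{k_0+1}(P)\,t^{k_0+1}}{1-t^2/q^r}.
\]
\end{remark}

\begin{example}
Let $K$ be any finite extension of $\Q_2$, let $\ell=v(2)$, and take $\chi=1$ and $f=x_1^2+x_2^2+x_3^2$. On sets of size $0,1,2,3$ the values of $\delta_1$ are $-1$, $-1$, $2\ell-m(\eta)$, $2\ell-1$. Here $\eta$ belongs to $K(\sqrt{-1})$, and $m(\eta)\le\ell+1$. So a singleton is minimizing for $1\leq k\le\ell$, and the full set is minimizing for $k\ge\ell$. Hence $\theta_k(f)$ is $0$ for odd $k\geq1$, is $q^{-k/2}$ for even $k$ with $2\leq k\le\ell$, and is $\epsilon(f)q^{\ell-3k/2}$ for even $k\ge\ell$. For $K=\Q_2$ we have $\epsilon(f)=-1$ and obtain $Z_f(t)=(4+3t)/(8-t^2)$.
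\end{example}

\subsection{Characters of Order Greater than Two}

Let $P$ be a form with variables indexed by $I$, and let $T\subseteq I$ be a set of even size with $P_T$ nondegenerate. The \emph{pivot} $P^T$ is the quadratic form on $K^I$ defined by completing the square in $u\in K^T$:
\begin{equation}\label{pivot}
P(u,x_{I\smallsetminus T})+\sum_{i\in T}u_ix_i=P_T\big(u-\sigma(x)\big)+P^T(x),
\end{equation}
where $\sigma\colon K^I\to K^T$ is linear. This is possible in any characteristic, because the matrix $B$ of $P_T$ is invertible.

Let $h\in K[x_1,\ldots,x_n]$ be a quadratic polynomial with homogenization $H$. Let $\chi$ be any character, and put $\mu=m(\chi^2)$. The \emph{weight} of a set $S\subseteq\{0,\ldots,n\}$ is
\[
w_{h,\chi}(S)=\begin{cases}\delta_\chi(H_S)&\text{if }0\notin S,\\ \delta_\chi(H_S)+\mu&\text{if }0\in S.\end{cases}
\]
If $\chi^2\ne1$ and $T$ is a set of even size with $H_T$ nondegenerate, we put
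\begin{equation}\label{star}
\big(h^*(x),\ \chi^*,\ \kappa\big)=\begin{cases}\big(H^T(1,x),\ \chi\eta_{H_T},\ 1\big)&\text{if }0\notin T,\\ \big(H^T(\pi^{-\mu},x),\ \chi^{-1}\eta_{H_T},\ q^\mu G(\chi^2)\big)&\text{if }0\in T.\end{cases}
\end{equation}
We write $\sd$ for symmetric difference and $e_1,\ldots,e_n$ for the standard basis of $R^n$.

\begin{theorem}\label{higher}
Suppose that $\chi^2\ne1$, and let $f\in R[x_1,\ldots,x_n]$ be a quadratic polynomial. Then $Z_f(t,\chi)=\sum_{j\geq0}z_jt^j$ has at most one nonzero coefficient.

Given $j\geq0$, let $h=\pi^{-j-\nu(\chi)}f$, let $H$ be its homogenization, and choose $S$ to minimize $w=w_{h,\chi}$. Let $T$ be whichever of $S$ and $S\sd\{0\}$ has even size.
\begin{itemize}
\item If $w(S\sd\{0\})>w(S)$, then $z_j=0$.
\item Suppose that $w(S\sd\{0\})=w(S)$ and that $H_T$ is nondegenerate. If each of the $n$ functions $u\mapsto\chi^*(h^*(ue_i))$ is constant on $R$, then
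\[
z_j=\kappa\,\gamma(H_T)\,|\disc H_T|^{-1/2}\,\frac{G(\chi^*)}{G(\chi)}\,\chi^*(h^*(0)),
\]
which has complex absolute value $q^{(\nu(\chi)+w(S))/2}$. Otherwise $z_j=0$.
\end{itemize}
\end{theorem}
Theorem \ref{higher} is proved in Section \ref{proofhigher}.

\begin{remark}
The nondegeneracy of $H_T$ in the second case is automatic unless $K$ has characteristic $2$. There it can always be arranged, since $z_j$ depends only on $f$ modulo $\pi^{j+\nu(\chi)}$ and generic forms are dense. Only finitely many $j$ need to be examined, because for each $S$ the condition $w(S\sd\{0\})=w(S)<\infty$ holds for at most one $j$. Each constancy condition can be checked on $\nu(\chi^*)\log_pq$ values of $u$; see Remark \ref{test}.
\end{remark}

\begin{example}
Let $K=\Q_2$, $\pi=2$, $f=1+4x^2$, and $\zeta=\psi(1/16)$. Let $\chi$ be the character modulo $16$ with $\chi(-1)=1$ and $\chi(5)=\zeta^4$. For $j=0$ the sets $\emptyset,\{0\},\{1\},\{0,1\}$ have weights $-4,-4,-5,-5$. So $T=\{0,1\}$ and $h^*=-1/16-x^2$. The five factors in the formula are $2(\zeta^2+\zeta^{-2})$, $\zeta^4$, $1/4$, $-\zeta^{-2}$, and $-1$. Thus $Z_f(t,\chi)=(1+\zeta^4)/2$, as one also sees directly.
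\end{example}

\subsection{Location of Poles}

A \emph{singular zero} of $f$ is a common zero of $f$ and its partial derivatives. If a nonzero quadratic polynomial has one in $R^n$, then a translation makes it a quadratic form. The singular zeroes of this form make up a subspace $V$ of $K^n$, the form is invariant under translation by $V$, and $V\cap R^n$ is a direct summand of $R^n$. So an invertible affine substitution over $R$ turns $f$ into a form $Q$ in $r\ge1$ variables whose only singular zero in $K^r$ is $0$.

\begin{theorem}\label{poles}
Let $f\in R[x_1,\ldots,x_n]$ be a nonzero quadratic polynomial, and let $D(t)$ be the denominator of $Z_f(t,\chi)$ in lowest terms, with $D(0)=1$. If $\chi^2\ne1$, then $D=1$. Suppose that $\chi^2=1$.
\begin{enumerate}
\item[(a)] If $f$ has no singular zero in $R^n$, then $D=1-t/q$ when $\chi=1$ and $f$ has a zero in $R^n$, and $D=1$ otherwise.
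\item[(b)] If $f$ has a singular zero in $R^n$, let $Q$ and $r$ be as above. Then $D=D_1D_2$, where
\begin{align*}
D_1&=\begin{cases}1-t/q&\text{if $\chi=1$, and $Q$ is isotropic or $r=2$,}\\1&\text{otherwise,}\end{cases}\\
D_2&=\begin{cases}1-t^2/q^r&\text{if $r$ is odd,}\\1-\omega_Q(\pi)t/q^{r/2}&\text{if $r$ is even, $\disc Q\ne0$, and $\eta_Q=\chi$,}\\1&\text{otherwise.}\end{cases}
\end{align*}
\end{enumerate}
\end{theorem}
Theorem \ref{poles} is proved in Section \ref{proofpoles}.

\section{The Theory of the Averaged Gauss Integral}\label{theory}

\subsection{Relation to the Igusa Zeta Function}

For $h\in K[x_1,\ldots,x_n]$, the \emph{averaged Gauss integral} is
\[
J(h,\chi)=\int_{R^n}g_\chi(h(x))\,dx=\int_{R^*}\chi^{-1}(y)\int_{R^n}\psi(yh(x))\,dx\,dy.
\]
It is unchanged by an invertible affine substitution over $R$, and by adding to $h$ a polynomial over $R$. For $u\in R^*$ we have $J(uh,\chi)=\chi(u)J(h,\chi)$. So for a quadratic form $H(x_0,x)$ and $c\in K$, the substitution $x\mapsto ux$ gives
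\begin{equation}\label{scale}
J\big(H(uc,\cdot),\chi\big)=\chi^2(u)\,J\big(H(c,\cdot),\chi\big).
\end{equation}

\begin{lemma}\label{relation}
For any $f\in R[x_1,\ldots,x_n]$ and any character $\chi$, the formulas for $N_k(f)$, $Z_f(t)$, and $Z_f(t,\chi)$ in Theorem \ref{quadratic} hold with $\tau_k$ replaced by $J(\pi^{-k}f,\chi)$.
\end{lemma}
\begin{proof}
For $\chi\ne1$ this is immediate from \eqref{gauss}. For $\chi=1$, orthogonality gives
\[
\frac{N_k(f)}{q^{nk}}=q^{-k}\int_{\pi^{-k}R}\int_{R^n}\psi(yf(x))\,dx\,dy=q^{-k}\Big(1+\sum_{j=1}^kq^jJ(\pi^{-j}f,1)\Big).
\]
Hence the left side of \eqref{poincare} is $\big(1+\sum_{j\geq1}J(\pi^{-j}f,1)t^j\big)/(1-t/q)$, and we solve for $Z_f(t)$.
\end{proof}

\subsection{Pivoting}

In the next two lemmas, $P$, $I$, and $T$ are as in \eqref{pivot}, and we write $\eta=\eta_{P_T}$ and $C=\gamma(P_T)|\disc P_T|^{-1/2}$. The first lemma refines Tucker's theorem on the principal minors of a pivot.

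\begin{lemma}\label{tucker}
For every $S\subseteq I$,
\[
\delta_{\chi\eta}\big((P^T)_S\big)=\delta_\chi(P_{S\sd T})-v(\disc P_T).
\]
If $P$ is generic, then so is $P^T$.
\end{lemma}
\begin{proof}
In \eqref{pivot}, set $x_i=0$ for $i\notin S$, and regard both sides as forms in $u$ and $x_S$. A unipotent substitution turns the right side into $P_T\oplus(P^T)_S$. The left side is
\[
P_{S\cup T}(u,x_{S\smallsetminus T})+\sum_{i\in S\cap T}u_ix_i.
\]
Any monomial of $P_{S\cup T}$ that involves some $u_i$ with $i\in S\cap T$ can be absorbed into the sum, by adding to $x_i$ a linear form in $u$ and $x_{S\smallsetminus T}$. This unipotent substitution leaves the direct sum of $P_{S\sd T}$ and some hyperbolic planes. Therefore
\[
\disc P_{S\sd T}=\disc P_T\cdot\disc(P^T)_S.
\]
If this is nonzero and $\#S$ is even, then also $\eta_{P_{S\sd T}}=\eta\cdot\eta_{(P^T)_S}$. Since $\#(S\sd T)\equiv\#S\pmod2$ and $\eta^2=1$, the lemma follows for generic $P$. The general case follows by continuity.
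\end{proof}

\begin{lemma}\label{fourier}
For $i\in I$, let $\phi_i$ be a locally constant function on $K$ with compact support, and let $\hat\phi_i(\xi)=\int_K\phi_i(u)\psi(-u\xi)\,du$. For $y\in R^*$,
\[
\int_{K^I}\psi(yP(x))\prod_{i\in I}\phi_i(x_i)\,dx=C\eta(y)\int_{K^I}\psi(yP^T(x))\prod_{i\in T}\hat\phi_i(yx_i)\prod_{i\notin T}\phi_i(x_i)\,dx.
\]
In particular, $J(P,\chi)=C\,J(P^T,\chi\eta)$ for every character $\chi$.
\end{lemma}
\begin{proof}
On the left, call the variables in $T$ by the name $u$, and restrict $u$ to a large lattice $\Lambda$. Insert $\phi_i(u_i)=\int_K\hat\phi_i(yx_i)\psi(yu_ix_i)\,dx_i$ for $i\in T$. The phase becomes $y$ times \eqref{pivot}. Now $x$ ranges over a compact set independent of $\Lambda$, so we may assume that $\sigma(x)\in\Lambda$. The integral over $u$ then contributes $C\eta(y)$ by \eqref{weil}. For the last assertion, take each $\phi_i$ to be the indicator function $\mathbf 1_R$, which is its own transform, and integrate against $\chi^{-1}(y)$.
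\end{proof}

\begin{corollary}\label{polypivot}
Suppose that $\chi^2\ne1$. With the notation of \eqref{star},
\[
J(h,\chi)=\kappa\,\gamma(H_T)\,|\disc H_T|^{-1/2}J(h^*,\chi^*),
\]
and $w_{h^*,\chi^*}(S)-w_{h,\chi}(S\sd T)$ is independent of $S$ when $H$ is generic.
\end{corollary}
\begin{proof}
Apply Lemma \ref{fourier} to $H$, with $\phi_0=\chi^{-2}\mathbf 1_{R^*}$ and $\phi_i=\mathbf 1_R$ for $i\ge1$, and integrate against $\chi^{-1}(y)$. By \eqref{scale}, the left side becomes $(1-1/q)J(h,\chi)$. If $0\notin T$, the right side likewise becomes $(1-1/q)C\,J(h^*,\chi^*)$.

If $0\in T$, then $\hat\phi_0(\xi)=g_{\chi^2}(-\xi)$ equals $G(\chi^2)\chi^2(\xi)$ on $\pi^{-\mu}R^*$ and vanishes elsewhere. The total character of $y$ on the right side is then $\chi\eta=(\chi^*)^{-1}$. Writing $x_0=\pi^{-\mu}u$, we obtain
\[
C\,q^\mu G(\chi^2)\int_{R^*}\chi^2(u)\,J\big(H^T(\pi^{-\mu}u,\cdot),\chi^*\big)\,du,
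\]
which is $(1-1/q)\kappa C\,J(h^*,\chi^*)$ by \eqref{scale}.

For the weights, note that $(\chi^*)^2=\chi^{\pm2}$ and that $\delta_{\chi^*}=\delta_{\chi\eta}$. If $0\notin T$, the claim follows at once from Lemma \ref{tucker}. If $0\in T$, the homogenization of $h^*$ is $H^T(\pi^{-\mu}x_0,x)$, and this rescaling lowers $\delta_{\chi^*}$ by $2\mu$ on sets containing $0$. So $w_{h^*,\chi^*}(S)+\mu$ equals $\delta_{\chi\eta}((H^T)_S)$ if $0\in S$, and equals $\delta_{\chi\eta}((H^T)_S)+\mu$ if $0\in S\sd T$. Lemma \ref{tucker} again gives the claim.
\end{proof}

\subsection{Dominant Constant Terms}

We shall repeatedly use the following consequence of Hensel's lemma for $X^2+X+ac/b^2$.

\begin{remark}\label{split}
If $2v(b)<v(ac)$, then $ax^2+bxy+cy^2$ is a hyperbolic plane over $K$, and its discriminant has valuation $2v(b)$. So $\delta_\chi$ takes the value $2v(b)-m(\chi)$ on it.
\end{remark}

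\begin{lemma}\label{dominant}
Let $\chi$ be any character, and let $h$ be a quadratic polynomial with constant term $c$. Suppose that $\{0\}$ minimizes $w=w_{h,\chi}$. Then every other coefficient of $h$ has valuation greater than $v(c)$. If moreover $w(\emptyset)>w(\{0\})$, then $J(h,\chi)=0$.
\end{lemma}
\begin{proof}
Write the homogenization as $\sum_{0\le i\le j\le n}a_{ij}x_ix_j$, and put $m=m(\chi)$ and $\mu=m(\chi^2)$. Then
\[
w(\emptyset)=-m,\qquad w(\{0\})=v(c),\qquad w(\{j\})=v(a_{jj})-\mu\quad(j\ge1).
\]
Thus $v(c)\le-m<0$, and $v(a_{jj})>v(c)$ for $j\geq1$. If $v(a_{ij})\le v(c)$ for some $0\le i<j$, then Remark \ref{split} gives
\[
w(\{i,j\})\le2v(c)-m+\mu\le2v(c)<w(\{0\}),
\]
a contradiction. So $v(h(x))=v(c)$ on $R^n$. If $w(\emptyset)>w(\{0\})$, then $v(c)<-m$, and $g_\chi(h(x))=0$ on $R^n$ by \eqref{gauss}.
\end{proof}

\subsection{M\"obius Addition}

It remains to treat the case where $\emptyset$ and $\{0\}$ are both minimizing. We first interpret the inequalities that come from sets of size two.

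\begin{lemma}\label{conductor}
Let $\mu=m(\chi^2)$, let $b\in\pi^\mu R$ and $a\in\pi^{2\mu}R$ with $b^2-4a\ne0$, and let $\eta=\eta_P$ for $P=x^2+bxy+ay^2$. If
\[
v(b^2-4a)\ge m(\chi)+m(\chi\eta),
\]
then $\chi(1-bu+au^2)=1$ for all $u\in R$.
\end{lemma}
\begin{proof}
Let $\vartheta$ be the class of $X$ in $E=K[X]/(X^2-bX+a)$, so that $1-bu+au^2=N_E(1-u\vartheta)$. The element $\pi^{-\mu}\vartheta$ lies in the maximal order $O_E=R\oplus R\vartheta_0$. So $\vartheta=z+\rho\vartheta_0$ with $z,\rho\in\pi^\mu R$. The discriminant of $O_E$ has valuation $\nu(\eta)$, so $v(b^2-4a)=2v(\rho)+\nu(\eta)$. Now
\[
1-u\vartheta\in(1-uz)(1+\rho O_E),\qquad\chi\big(N_E(1-uz)\big)=\chi^2(1-uz)=1.
\]
It therefore suffices to show that $\chi\circ N_E$ is trivial on $1+\rho O_E$.

If $E=K\times K$, then $\eta=1$ and $v(\rho)\ge m(\chi)$, so this is clear. Otherwise $E$ is a field, say of residue degree $d$, with normalized valuation $v_E$ and conductor exponent $\nu_E$. Under local class field theory, the representation induced by $\chi\circ N_E$ is $\chi\oplus\chi\omega_P$. The formula for the conductor of an induced representation \cite[Chapter VI, \S2]{Serre} reads
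\[
\nu(\chi)+\nu(\chi\eta)=\nu(\eta)+d\,\nu_E(\chi\circ N_E).
\]
Hence $d\,\nu_E(\chi\circ N_E)\le2v(\rho)=d\,v_E(\rho)$, as required.
\end{proof}

\begin{lemma}\label{mobius}
Let $\mu=m(\chi^2)$ and $h=1+L+Q$, where $L$ is a linear form with coefficients in $\pi R$ and $Q=\sum_{1\le i\le j\le n}a_{ij}x_ix_j$ has coefficients in $\pi^\mu R$. Suppose that
\begin{equation}\label{pair}
\chi(1-a_{ij}u+a_{ii}a_{jj}u^2)=1\qquad\text{for all $i<j$ and $u\in R$.}
\end{equation}
If $\chi(h(ue_i))=1$ for all $i$ and all $u\in R$, then $\chi\circ h=1$ on $R^n$. Otherwise $\int_{R^n}\chi(h(x))\,dx=0$.
\end{lemma}
\begin{proof}
Let $B(x,y)=Q(x+y)-Q(x)-Q(y)$. For $x,y\in R^n$, define
\[
W(x,y)=1-B(x,y)+Q(x)Q(y),\qquad z=\frac{y-Q(y)x}{W(x,y)},\qquad x*y=x+h(x)z.
\]
When $L=0$, this is the formula for M\"obius addition. We have $Q(z)=Q(y)/W(x,y)$ and
\[
h(x*y)=h(x)\big(1+L(z)+B(x,z)+h(x)Q(z)\big).
\]
The second factor, multiplied by $W(x,y)$, is
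\[
W(x,y)+L(y)-Q(y)L(x)+B(x,y)-2Q(x)Q(y)+h(x)Q(y)=h(y).
\]
Therefore
\begin{equation}\label{composition}
h(x*y)=h(x)h(y)/W(x,y).
\end{equation}
The coordinates of $W(x,y)(x*y-x-y)$ are polynomials with coefficients in $\pi R$, and $W\equiv1\pmod\pi$. So for fixed $x$ the map $y\mapsto x*y$ is an isometry of $R^n$, hence a measure-preserving bijection. For the same reason, for fixed $y$ the $i$th coordinate of $(ue_i)*y$ runs over all of $R$ as $u$ does.

We prove the lemma by descending induction on the least valuation $v(Q)$ of a coefficient of $Q$. The key point is that
\begin{equation}\label{cocycle}
\chi\big(W(ue_i,y)\big)=1\qquad\text{for all $i$, $u\in R$, and $y\in R^n$.}
\end{equation}
This is clear if $v(Q)\ge m(\chi)$. Otherwise consider $W(ue_i,y)$ as a polynomial in $y$. Its quadratic part is $u^2a_{ii}Q$, which has larger valuation than $Q$. It satisfies the hypotheses of the lemma, because \eqref{pair} is preserved when $Q$ is multiplied by an element of $R$. At $y=u'e_j$ with $j\ne i$, its value is $1-a_{ij}uu'+a_{ii}a_{jj}(uu')^2$, where $a_{ji}$ means $a_{ij}$. At $y=u'e_i$ its value is $(1-a_{ii}uu')^2$. The character $\chi$ is $1$ on the first by \eqref{pair}, and on the second by the definition of $\mu$. So the induction hypothesis gives \eqref{cocycle}.

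By \eqref{composition} and \eqref{cocycle},
\begin{equation}\label{multiplicative}
\chi\big(h((ue_i)*y)\big)=\chi(h(ue_i))\,\chi(h(y)).
\end{equation}
If some $\chi(h(ue_i))\ne1$, then integrating over $y$ shows that the integral of $\chi\circ h$ is zero. Otherwise $\chi\circ h$ is invariant under every map $y\mapsto(ue_i)*y$. Such a map multiplies the coordinates other than the $i$th by a unit, and $u$ can be chosen to make the $i$th coordinate vanish. So $n$ such maps carry any given $y$ to $0$, and $\chi(h(y))=1$.
\end{proof}

\begin{remark}\label{test}
For $n=1$ we have $u*y\equiv u+y\pmod{\pi u}$. Consider the elements $u=\beta\pi^l$, where $0\le l<m(\chi)$ and $\beta$ runs over lifts of an $\F_p$-basis of $\F_q$. Starting from $0$, the maps $y\mapsto u*y$ reach every class modulo $\pi^{m(\chi)}$, one digit at a time. By \eqref{multiplicative}, it suffices to test $\chi(h(ue_i))=1$ on these $u$.
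\end{remark}

\begin{proposition}\label{core}
Let $\chi\ne1$, and let $h$ be a quadratic polynomial with generic homogenization. Suppose that $\emptyset$ and $\{0\}$ both minimize $w=w_{h,\chi}$. Then $v(h(x))=-\nu(\chi)$ on $R^n$. If $\chi\circ h$ is constant on each axis $Re_i$, then $J(h,\chi)=G(\chi)\chi(h(0))$. Otherwise $J(h,\chi)=0$.
\end{proposition}
\begin{proof}
Let $c=h(0)$, $m=\nu(\chi)$, and $\mu=m(\chi^2)$. The equality $w(\emptyset)=w(\{0\})$ says that $v(c)=-m$. By Lemma \ref{dominant} we have $h/c=1+L+Q$, where the coefficients of $L$ and of $Q=\sum_{i\le j}a_{ij}x_ix_j$ lie in $\pi R$. This proves the first claim, and \eqref{gauss} gives
\[
J(h,\chi)=G(\chi)\chi(c)\int_{R^n}\chi(h(x)/c)\,dx.
\]
For $1\le i<j\le n$, put $\eta_{ij}=\eta_{Q_{\{i,j\}}}$. The sets of size one and two in $\{1,\ldots,n\}$ have weight at least $-m$, which means that
\[
v(a_{ii})\ge\mu\quad\text{for all $i$},\qquad v(a_{ij}^2-4a_{ii}a_{jj})\ge m+m(\chi\eta_{ij})\quad\text{for all $i<j$}.
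\]
If $v(a_{ij})<\mu$, then Remark \ref{split} turns the second inequality into $v(a_{ij})\ge m\ge\mu$, a contradiction. So all coefficients of $Q$ lie in $\pi^\mu R$. Lemma \ref{conductor}, with $b=a_{ij}$ and $a=a_{ii}a_{jj}$, now gives \eqref{pair}, and we apply Lemma \ref{mobius} to $h/c$.
\end{proof}

\section{Quadratic Polynomials over Local Fields}\label{proofs}

\subsection{The Averaged Gauss Integral of an Arbitrary Quadratic Form}

\begin{proposition}\label{forms}
Suppose that $\chi^2=1$. Let $P$ be a quadratic form, and let $S$ minimize $\delta_\chi(P_S)$. Then $J(P,\chi)=(1-1/q)\Gamma_\chi(P_S)$.
\end{proposition}
\begin{proof}
The minimum is finite, because the empty set is allowed. By Lemma \ref{continuity} and Corollary \ref{constant}, a small perturbation of $P$ keeps $S$ minimizing and changes neither side. So we may assume that $P$ is generic.

Suppose first that $\#S$ is even. Put $\chi'=\chi\eta_{P_S}$ and $m=m(\chi')$, and write $P^S=\sum_{i\le j}a_{ij}x_ix_j$. By Lemma \ref{tucker}, the empty set minimizes $\delta_{\chi'}$ among the principal subforms of $P^S$, with value $-m$. Singletons give $v(a_{ii})>-m$. Then $v(a_{ij})>-m$ as well, since otherwise Remark \ref{split} would give a pair with $\delta_{\chi'}\le-3m$. So $g_{\chi'}(P^S(x))$ is constant for integral $x$. It equals $1-1/q$ if $\chi'=1$ and $0$ otherwise. Lemma \ref{fourier} now gives the result.

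Suppose next that $\#S$ is odd. Fix an index $i$. Let $\phi=q\mathbf 1_{\pi R}$ if $i\notin S$, and let $\phi=\mathbf 1_{\pi^{-1}R}$ if $i\in S$. We claim that
\begin{equation}\label{resize}
\int g_\chi(P(x))\,\phi(x_i)\prod_{j\ne i}\mathbf 1_R(x_j)\,dx=J(P,\chi).
\end{equation}
Apply Lemma \ref{fourier} to both sides with $T=S\sd\{i\}$, and put $\chi'=\chi\eta_{P_T}$. In either case the function of $x_i$ on the left becomes $\mathbf 1_{\pi^{-1}R}$. So the difference of the two sides is $C$ times the integral of $g_{\chi'}(P^T(x))$ over the region where $v(x_i)=-1$ and the other $x_j$ lie in $R$. By \eqref{scale}, this difference is $C(q-1)J(h,\chi')$, where $h$ is obtained from $P^T$ by setting $x_i=\pi^{-1}$.

Homogenize $h$ with $x_i$ in the role of $x_0$. Rescaling $x_i$ by $\pi^{-1}$ lowers $\delta_{\chi'}$ by $2$ on sets containing $i$, and $m(\chi'^2)=1$. So the weight of a set $U$ is $\delta_{\chi'}((P^T)_U)-1$ if $i\in U$, and is $\delta_{\chi'}((P^T)_U)$ otherwise. By Lemma \ref{tucker}, the set $U=S\sd T=\{i\}$ minimizes $\delta_{\chi'}((P^T)_U)$. Therefore $\{i\}$ minimizes the weight and $\emptyset$ does not. Lemma \ref{dominant} gives $J(h,\chi')=0$, which proves \eqref{resize}.

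Replacing $x_i$ by $\pi x_i$ for $i\notin S$, or by $\pi^{-1}x_i$ for $i\in S$, keeps $P$ generic and keeps $S$ minimizing. So we may apply \eqref{resize} repeatedly. After enough steps of the first kind, the form differs from $P_S$ by a form over $R$, so $J(P,\chi)=J(P_S,\chi)$. Steps of the second kind then show that
\[
J(P_S,\chi)=\int_{\pi^{-l}R^S}g_\chi(P_S(x))\,dx
\]
for every $l\ge0$. For large $l$ this is $(1-1/q)\Gamma_\chi(P_S)$, by Lemma \ref{odd} below.
\end{proof}

\subsection{Proof of Theorem \ref{quadratic}}\label{proofquadratic}

We have $\delta_\chi(\pi^{-k}P_S)=\delta_\chi(P_S)-k\,\#S$. So Proposition \ref{forms} gives $J(\pi^{-k}P,\chi)=(1-1/q)\theta_k(P)$, and $\theta_k(P)$ is independent of $S$. Split the integral for $F$ according to whether $x_0$ is a unit. By \eqref{scale},
\[
J(\pi^{-k}F,\chi)=\Big(1-\frac1q\Big)J(\pi^{-k}f,\chi)+\frac1q\,J(\pi^{-k}F',\chi).
\]
Hence $J(\pi^{-k}f,\chi)=\tau_k$, and this equals $(1-1/q)\theta_k(f)$ when $f$ is a form. Lemma \ref{relation} completes the proof.\qed

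\subsection{Proof of Theorem \ref{higher}}\label{proofhigher}

By Lemma \ref{relation}, $z_j=J(\pi^{-j-\nu(\chi)}f,\chi)/G(\chi)$. The following lemma therefore shows that at most one $z_j$ is nonzero.

\begin{lemma}
If $\chi^2\ne1$, $h$ is a quadratic polynomial over $K$, and $l\ge1$, then $J(h,\chi)\overline{J(\pi^lh,\chi)}=0$.
\end{lemma}
\begin{proof}
For $\lambda\in\pi R$, put $A(\lambda)=J\big(h(x)-\lambda h(x'),1\big)$, an integral in $2n$ variables. If $Q$ is the quadratic part of $h$, then
\[
h(x+\lambda x')-\lambda h(x+x')=(1-\lambda)\big(h(x)-\lambda Q(x')\big).
\]
Since $1-\lambda$ is a unit, the substitution on the left is invertible over $R$, and $A(\lambda)=J\big(h(x)-\lambda Q(x'),1\big)$. Rescaling $x'$ shows that $A(\lambda u^2)=A(\lambda)$ for all $u\in R^*$. As $\chi^2\ne1$, we conclude that
\[
0=\int_{R^*}\chi(u)A(\pi^lu)\,du=\int\chi(u)\,\psi(yh(x))\,\psi(-yu\pi^lh(x'))\,dx\,dx'\,dy\,du.
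\]
Taking $y'=yu$ as a new variable factors the last integral as $J(h,\chi)\overline{J(\pi^lh,\chi)}$.
\end{proof}

Now fix $j$, and suppose first that $H$ is generic. By Lemma \ref{tucker} and Corollary \ref{polypivot}, the homogenization of $h^*$ is generic, and the minimizing sets for $w_{h^*,\chi^*}$ are the sets $U\sd T$ with $U$ minimizing for $w$. The sets $S\sd T$ and $S\sd\{0\}\sd T$ are $\emptyset$ and $\{0\}$ in some order. There are three cases.

If both $\emptyset$ and $\{0\}$ minimize $w_{h^*,\chi^*}$, then Proposition \ref{core} evaluates $J(h^*,\chi^*)$, and Corollary \ref{polypivot} gives the stated formula. Its absolute value follows from those of the Gauss sums, since $w(S)=w(T)$.

If only $\{0\}$ is minimizing among these two, then $J(h^*,\chi^*)=0$ by Lemma \ref{dominant}.

If only $\emptyset$ is, write the homogenization of $h^*$ as $\sum_{i\le j}a_{ij}x_ix_j$, and put $m=\nu(\chi^*)$, so that the least weight is $-m$ and $1\le\mu\le m$. Singletons give $v(a_{ii})>-m$ for every $i$, including $i=0$. If $v(a_{ij})\le-m$ for some $i<j$, then by Remark \ref{split} the set $\{i,j\}$ has weight at most $-3m+\mu<-m$, a contradiction. So $v(h^*(x))>-m$ on $R^n$, and $J(h^*,\chi^*)=0$ by \eqref{gauss}.

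Finally, let $H$ be arbitrary, and replace it by a sufficiently close generic form. This leaves $J(h,\chi)$ unchanged, and by Lemma \ref{continuity} it preserves the minimizing sets and their weight. If $H_T$ is nondegenerate, then by Corollary \ref{constant} it also preserves $\gamma(H_T)$, $|\disc H_T|$, and $\chi^*$, and it changes $h^*$ by a polynomial over $R$. In the second case of the theorem, the values of $h^*$ on $R^n$ have valuation $-\nu(\chi^*)$, so $\chi^*\circ h^*$ is unchanged too. The theorem therefore follows from the generic case.\qed

\subsection{Proof of Theorem \ref{poles}}\label{proofpoles}

The case $\chi^2\ne1$ follows from Theorem \ref{higher}, so assume that $\chi^2=1$.

Let $X\subseteq R^n$ be a compact open set containing no singular zero of $f$. By Hensel's lemma, $X$ is a finite disjoint union of balls, on each of which either $v(f)$ is a finite constant or $f$ is uniformly distributed on an ideal $\pi^iR$. Balls of the second kind occur exactly when $f$ has a zero in $X$. For $\chi\ne1$ they contribute $0$ to the zeta integral. For $\chi=1$ the two kinds of ball contribute positive multiples of $t^i$ and of $t^i/(1-t/q)$, respectively. Taking $X=R^n$ proves (a).

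For (b), we first check that $\delta_\chi(Q)$ is finite. Outside characteristic $2$, the form $Q$ is nondegenerate. In characteristic $2$, it is equivalent over $K$ to the direct sum of a nondegenerate form in an even number of variables and a diagonal form. The diagonal form is anisotropic, because its zeroes are singular. Since $K$ has degree $2$ over its subfield of squares, the diagonal form has at most two variables, and if it is $ax^2+cy^2$, then $ac$ is not a square. So $\delta_\chi(Q)<\infty$ by Lemma \ref{continuity}, and $Q$ is nondegenerate when $r$ is odd.

Consequently $\tau_k=(1-1/q)\Gamma_\chi(\pi^{-k}Q)$ for all large $k$. If $r$ is odd, this is nonzero for exactly one parity of $k$, and $\tau_{k+2}=q^{-r}\tau_k$. If $r$ is even, $\disc Q\ne0$, and $\eta_Q=\chi$, it is a nonzero geometric sequence of ratio $\omega_Q(\pi)q^{-r/2}$. Otherwise it is zero. So $\sum_{k\geq1}\tau_kt^k$ has reduced denominator $D_2$. This proves (b) for $\chi\ne1$. Since $D_2(1)\ne0$, it also proves (b) for $\chi=1$ at all points other than $t=q$.

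For that point, let $X=R^r\smallsetminus(\pi R)^r$. Homogeneity gives
\[
Z_Q(t)=(1-t^2/q^r)^{-1}\int_Xt^{v(Q(x))}\,dx.
\]
By the description above, the integral has a simple pole at $t=q$ if $Q$ is isotropic, and is positive there otherwise. So the order of the pole of $Z_Q$ at $q$ is the number of true statements among ``$Q$ is isotropic'' and ``$r=2$.'' This is also the order of vanishing of $D_1D_2$ at $q$, because $D_2(q)=0$ exactly when $Q$ is a hyperbolic plane, that is, when both statements hold.\qed

\subsection{Comparison with Earlier Results}

Suppose that $p$ is odd, $\chi=1$, and $P=\sum_iu_i\pi^{\alpha_i}x_i^2$ with units $u_i$. Then $m(\eta)=1$ for every quadratic $\eta$, so $\{i:\alpha_i<k\}$ is a minimizing set. Thus $\theta_k(P)$ is $\pm q^{-b/2}$ when $b=\sum_i\max\{0,k-\alpha_i\}$ is even, and is $0$ when $b$ is odd. These are the terms that occur in the nondyadic density formulas of \cite{Yang,HeYang}. For odd $p$ and $\chi=1$, Theorem \ref{poles}(b) recovers \cite[Theorem 2.5]{CKW}, whose cases (b) and (c) are the anisotropic and the isotropic forms. Finally, the coefficients of the $p$-adic generating function of \cite{CKW} are the numbers $N_k(f-c)/q^{nk}$ for $c\in R$. So Theorem \ref{quadratic} evaluates that generating function for every quadratic polynomial over every $p$-adic field.

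\section{Nondegenerate Quadratic Forms of Odd Rank}\label{oddrank}

We recall the classification of these forms, which holds in every characteristic. An anisotropic form over $K$ has at most four variables. All anisotropic nondegenerate ternary forms are similar, because there is only one quaternion division algebra over $K$ (see \cite[Chapters 5, 6, 12, 13]{Voight}). Let $N$ be the norm form of the unramified quadratic extension, written on an integral basis. Then a nondegenerate form $P$ in an odd number of variables is equivalent over $K$ to $P'\oplus ax^2$, where
\begin{itemize}
\item if $\epsilon(P)=1$, then $P'$ is a direct sum of hyperbolic planes, and
\item if $\epsilon(P)=-1$, then $P'$ is a direct sum of hyperbolic planes and one form $bN$ with $v(b)\not\equiv v(a)\pmod2$.
\end{itemize}

\begin{lemma}\label{odd}
Suppose that $\chi^2=1$, and let $P$ be nondegenerate in an odd number of variables. For all sufficiently large lattices $\Lambda$,
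\[
\int_\Lambda g_\chi(P(x))\,dx=(1-1/q)\Gamma_\chi(P).
\]
\end{lemma}
\begin{proof}
A linear substitution of determinant $d$ multiplies both sides by $|d|^{-1}$, so we may work up to equivalence over $K$.

First let $P=ax^2$. If $\chi=1$, we may take $v(a)=0$ or $v(a)=-1$. By \eqref{gauss}, the integral is $1-1/q$ in the first case, and $\frac1q(1-\frac1q)-(1-\frac1q)\frac1q=0$ in the second. If $\chi\ne1$, the integrand is $G(\chi)\chi(a)$ where $v(ax^2)=-\nu(\chi)$, and is $0$ elsewhere. This set is empty unless $v(a)\equiv\nu(\chi)\pmod2$, and then it has measure $(1-1/q)q^{\nu(\chi)/2}|a|^{-1/2}$. So the lemma holds in one variable.

Now let $P=P'(x')\oplus ax^2$ as above, and note that $\eta_{P'}=1$. Choose a lattice $M$ with $P'(M)\subseteq R$, and let $M^\#$ be its dual under the polar form of $P'$. For $y\in R^*$, the integral of $\psi(yP')$ over any coset of $M$ outside $M^\#$ is zero. This has two consequences. The integral of $\psi(yP')$ over $M^\#$ is $\gamma(P')|\disc P'|^{-1/2}$ by \eqref{weil}. Also, once $\Lambda$ contains $M\times\{0\}$, we may restrict the integral in the lemma to $x'\in M^\#$. On $M^\#\times K$ the function $g_\chi\circ P$ has compact support, by \eqref{gauss}. So for large $\Lambda$ the integral is
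\[
\gamma(P')|\disc P'|^{-1/2}\int_Kg_\chi(ax^2)\,dx=(1-1/q)\,\gamma(P')|\disc P'|^{-1/2}\,\Gamma_\chi(ax^2).
\]

Since $v(\disc P')$ is even, it remains to check that $\gamma(P')=\epsilon(P)\chi(\disc P')$ when $v(a)\equiv\nu(\chi)\pmod2$. If $\epsilon(P)=1$, both sides are $1$. If $\epsilon(P)=-1$, then $\gamma(P')=(-1)^{v(b)}=-(-1)^{\nu(\chi)}$, so we need $\chi(\disc N)=(-1)^{\nu(\chi)}$. Recall that $\nu(\chi)$ is the valuation of the discriminant of the quadratic algebra attached to $\chi$. In characteristic $2$ all such discriminants are squares, so both sides are $1$. Otherwise $\chi$ is a Hilbert symbol $(c,\cdot)$, and both sides are $(-1)^{v(c)}$.
\end{proof}

\appendix

\section{Proof of Lemma \ref{continuity}}

Suppose first that $P$ is nondegenerate. If $r$ is even, then Hensel's lemma shows that all nearby forms are equivalent to $P$ over $K$. If $r$ is odd, write $P$ as $P'\oplus ax^2$ and complete the square in the variables of $P'$. The even case then shows that all nearby forms are similar to $P$. So $v(\disc P)$, $\chi(\disc P)$, and whichever of $\epsilon(P)$, $\eta_P$, $\gamma(P)$ are defined, are constant near $P$. The same holds for $\delta_\chi$.

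Since nondegenerate forms are dense, it remains to show that $\delta_\chi(\widetilde P)$ has the stated limit when a nondegenerate $\widetilde P$ tends to a degenerate $P$. If $r$ is odd or the characteristic is not $2$, the conductor term takes only finitely many values, and the limit is $\infty$.

So let $K=\F_q((\pi))$ have characteristic $2$, and let $r$ be even. The character $\eta$ of $ax^2+bxy+cy^2$ is that of the Artin--Schreier equation $X^2+X=\xi$ with $\xi=ac/b^2$. It depends only on $\xi$ modulo elements $z^2+z$. We use the standard bound
\begin{equation}\label{artin}
m(\eta)\le\max\{1,1-v(\xi)\},
\end{equation}
in which equality holds if $v(\xi)$ is negative and odd.

After a substitution of determinant $1$, we have $P=P'\oplus P''$, where $P'$ is nondegenerate and $P''$ is diagonal in $2l\ge2$ variables. Completing the square turns $\widetilde P$ into $\widetilde P'\oplus\widetilde P''$, with $\widetilde P'\to P'$ and $\widetilde P''\to P''$. By repeatedly splitting off a pair of variables whose cross coefficient has least valuation, we see that $\widetilde P''$ is equivalent over $R$ to $\bigoplus_{i=1}^l(a_ix_i^2+b_ix_iy_i+c_iy_i^2)$. Here the $a_i$ and $c_i$ stay bounded and every $b_i$ tends to $0$. By \eqref{artin},
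\[
\delta_\chi(\widetilde P)\ge2\sum_iv(b_i)-2\max_iv(b_i)-O(1),
\]
which tends to $\infty$ if $l\ge2$.

If $l=1$, then $P''=ax^2+cy^2$, no splitting is needed, and $a_1c_1\to ac$. Write $a_1c_1=z^2+\rho$, where $\rho$ is the part of the Laurent series in odd degrees. Then $z$ stays bounded, and $\rho$ tends to the odd part $\rho_0$ of $ac$. We may take $\xi=z/b_1+\rho/b_1^2$. If $\rho_0=0$, then \eqref{artin} gives $\delta_\chi(\widetilde P)\ge\min\{v(b_1),v(\rho)\}-O(1)$, which tends to $\infty$. If $\rho_0\ne0$, then eventually $v(\xi)=v(\rho_0)-2v(b_1)$, which is odd and tends to $-\infty$. So eventually $m(\chi\eta_{\widetilde P})=m(\eta_{\widetilde P})=1-v(\xi)$, and
\[
\delta_\chi(\widetilde P)=v(\disc P')+v(\rho_0)-1=v(\disc P')+v\big(d(ac)/d\pi\big).
\]
This proves the lemma.\qed

\begin{corollary}\label{constant}
The invariants $\eta_P$ and $\gamma(P)$ are locally constant where they are defined. If $\chi^2=1$, then $\Gamma_\chi$ is constant near every form $P$ with $\delta_\chi(P)<\infty$.
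\end{corollary}
\begin{proof}
For nondegenerate $P$ this was shown at the start of the proof above. If $P$ is degenerate and $\delta_\chi(P)<\infty$, then we are in the case $\rho_0\ne0$. There the conductor of $\eta_{\widetilde P}$ tends to $\infty$, so $\Gamma_\chi$ vanishes near $P$.
\end{proof}

\end{document}
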